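\documentclass[12pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,bm,cite}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\rms}[1]{\|#1\|_{\E}}
\newcommand{\Th}{\bm\Theta}
\newcommand{\bt}{\bm\theta}
\newcommand{\bPi}{\bm\Pi}
\newcommand{\bLa}{\bm\Lambda}
\newcommand{\mc}[1]{\mathcal{#1}}

\begin{document}
\title{Federated Learning over Wireless Device-to-Device Networks: A Correction and a Short Convergence Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Analog transmission lets wireless devices aggregate model updates over the air during decentralized federated learning (FL). Xing, Simeone and Bi have bounded the optimality gap of such a protocol in terms of the largest noise power of a single iteration. This paper shows that their theorem is false as stated, and gives a short, self-contained proof of a corrected version. First, for devices that start from a common model, we prove the same inequality, with smaller constants, once the maximum of the noise powers over the iterations is replaced by their sum. The argument uses one $2\times2$ matrix, one two-sided quadratic estimate and one telescoping sum, and it also covers digital transmission. Next, we give a two-device quadratic problem in which the original bound tends to zero with the number $T$ of iterations while the optimality gap does not. In this example the corrected bound is tight up to a constant factor, and multiplying the maximum by $o(T)$ does not repair the original one. A second example shows that the condition on the initial models cannot be dropped.
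\end{abstract}

\section{Introduction}
In decentralized \emph{federated learning (FL)}, devices alternate local steps of stochastic gradient descent (SGD) with averaging over device-to-device (D2D) links. On a wireless medium the averaging can use digital messages, or analog signals combined by \emph{over-the-air computation (AirComp)}. Xing, Simeone and Bi \cite{xing} built protocols of both kinds on the CHOCO-SGD algorithm \cite{choco}. Their main result \cite[Section V]{xing} bounds the optimality gap of the analog protocol by the sum of a centralized error, a consensus error, and an error due to additive white Gaussian noise (AWGN).

In that protocol, devices send model differences and receivers add them up. Each noise sample therefore enters every later update, and the accumulated noise is correlated with the current models. The proof in \cite{xing} sets the resulting cross terms to zero. We will see that these terms can dominate the error, so that the statement must be changed before its proof can be simplified.

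\subsection{Related Work}
The closest work is \cite{xing} itself; we know of no other proof of its theorem and of no earlier correction. Its argument adapts or invokes Lemmas 17, 18 and 20--22 of \cite{choco}, and it tunes three parameters in Young's inequality. We keep from \cite{choco} the idea of tracking consensus and compression errors together, along with the matrix identities that couple them. A refined analysis of the noiseless averaging step is given in \cite[Lemma 3.7]{zhou}. Our weighted telescoping sum is that of Stich, Cordonnier and Jaggi \cite[Lemma 3.3]{stich}.

Our other tools also have precedents. Coupled errors are controlled through a small nonnegative matrix in \cite{liao}. Root-mean-square norms and Minkowski's inequality are applied to noisy decentralized gradient descent in \cite{michelusi,larsson}, where the noise is centered given the past. The two-sided quadratic estimate is an \emph{inexact oracle} in the sense of Devolder, Glineur and Nesterov \cite{devolder}, a viewpoint used for networks in \cite{jakovetic,rogozin}. Saha \emph{et al.} \cite{saha} observed that noise accumulates when differences are exchanged, and controlled it for a different algorithm. No result of these papers is assumed below.

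\subsection{Main Contributions}
We do not prove the theorem of \cite{xing} as printed, because it is false when its gradient assumption is read so that it can be satisfied (Remark \ref{rem:G}). We establish the following instead.

1) We prove the inequality of \cite{xing} for the unmodified analog protocol, with the noise parameter taken to be a \emph{sum} over iterations and with a common initial model. No term of our bound exceeds its counterpart in \cite{xing}, and our step-size condition does not involve $T$.

2) We show that the same proof gives the inequality with the original \emph{maximum} if the noise is centered given the past, which is the case that the calculation in \cite{xing} describes. It also gives the bound for digital transmission.

3) We give counterexamples showing that neither of the two changes in 1) can be omitted.

Sections \ref{sec:model} and \ref{sec:protocols} specify the model and the protocols. Sections \ref{sec:analog} and \ref{sec:digital} contain the convergence bounds, Section \ref{sec:counter} contains the counterexamples, and Section \ref{sec:conclusions} concludes. Full proofs are in the appendices, with Appendices \ref{app:noise}--\ref{app:main} forming the proof of the main theorem.

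\subsection{Notations}
Boldface letters are vectors or matrices, and $\|\cdot\|$ is the Euclidean or spectral norm. For a random vector or matrix we write $\rms{\bm X}=(\E\|\bm X\|_F^2)^{1/2}$, where $\|\cdot\|_F$ is the Frobenius norm. Vectors $\bm x_1,\ldots,\bm x_K$ held by the devices form the columns of $\bm X$ and have average $\bar{\bm x}$. With $\bPi=\bm I-\bm1\bm1^T/K$, the columns of $\bm X\bPi$ are $\bm x_i-\bar{\bm x}$. We will use Young's inequality in the form
\begin{equation}\label{eq:young}
(x+y)^2\le\frac{x^2}{1-\lambda}+\frac{y^2}{\lambda},\qquad 0<\lambda<1.
\end{equation}

\section{System Model}\label{sec:model}
The model is that of \cite{xing}. There are $K\ge2$ devices on a connected graph, and $\mc N_i$ is the set of neighbors of device $i$.

\subsection{Learning Model}
The devices minimize $F=\frac1K\sum_if_i$ over $\mathbb R^d$. The minimizer is $\bt^*$ and the minimum is $F^*$. They mix their models with a symmetric doubly stochastic matrix $\bm W=[w_{ij}]$ supported on the graph. We set
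\[
\delta=1-\|\bm W-\bm1\bm1^T/K\|\in(0,1],\qquad \bLa=\bm I-\bm W,\qquad \beta=\|\bLa\|\le2,
\]
and note that $\bLa\bPi=\bPi\bLa=\bLa$. Device $i$ keeps a model $\bt_i^{(t)}$ and an estimate $\hat\bt_i^{(t)}$ of it, with $\hat\bt_i^{(0)}=\bm0$. In iteration $t=0,\ldots,T-1$, it draws a mini-batch gradient and computes
\begin{equation}\label{eq:local}
\bt_i^{(t+1/2)}=\bt_i^{(t)}-\eta_t\hat\nabla f_i(\bt_i^{(t)}),\qquad
\bm u_i^{(t)}=\bt_i^{(t+1/2)}-\hat\bt_i^{(t)}.
\end{equation}
Let $\mc F_t$ denote the history before iteration $t$.

\begin{assumption}\label{as:f}
There are constants $0<\mu\le L$ such that, for all $i$, $\bm x$ and $\bm y$,
\[
\tfrac\mu2\|\bm x-\bm y\|^2\le f_i(\bm x)-f_i(\bm y)-\nabla f_i(\bm y)^T(\bm x-\bm y)\le\tfrac L2\|\bm x-\bm y\|^2.
\]
\end{assumption}
\begin{assumption}\label{as:g}
Given $\mc F_t$, the mini-batch gradients are independent across devices and unbiased, with variances at most $\sigma_i^2$. Moreover, $\E\|\hat\nabla f_i(\bt_i^{(t)})\|^2\le G^2$ for all $i$ and $t<T$. We write $\bar\sigma^2=\frac1K\sum_i\sigma_i^2$.
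\end{assumption}
\begin{assumption}\label{as:init}
All devices start from the same deterministic model, i.e., $\Th^{(0)}\bPi=\bm0$.
\end{assumption}

\begin{remark}\label{rem:G}
A bound on the gradients at every point of $\mathbb R^d$ contradicts strong convexity \cite{nguyen}, and would make the theorem of \cite{xing} vacuous. An almost sure bound at the iterates is also impossible once they contain Gaussian noise. The bound in Assumption \ref{as:g} is implied by either of these, and it is the one used in \cite[Appendix G]{xing}. Assumption \ref{as:init} is not stated in \cite{xing}. However, the bound on the consensus error in \cite[Appendix H]{xing} has no initial term, so it already needs such a condition at $t=0$.
\end{remark}

\subsection{Communication Model}
Each iteration has $N$ channel uses, divided into equal slots, and each device has an energy budget $NP^{(t)}$. The link between $i$ and $j$ has a nonzero coefficient $h_{ij}^{(t)}$, which includes path loss. These coefficients are fixed throughout. Receivers see independent complex AWGN of power $N_0$.

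\subsection{Compression}
Random linear coding uses $\bm A^{(t)}=\bm H\bm R^{(t)}/\sqrt m$. Here $\bm H\in\{\pm1\}^{m\times d}$ has orthogonal rows, and $\bm R^{(t)}$ is diagonal with fresh independent uniform signs. With $\omega=m/d$, we have $\bm A^{(t)}(\bm A^{(t)})^T=\bm I/\omega$ and $\E[(\bm A^{(t)})^T\bm A^{(t)}]=\bm I$. Hence $\bm Q^{(t)}=\omega(\bm A^{(t)})^T\bm A^{(t)}$ is an orthogonal projection with mean $\omega\bm I$, and every $\bm X$ independent of it satisfies
\begin{equation}\label{eq:rlc}
\rms{(\bm I-\bm Q^{(t)})\bm X}^2=(1-\omega)\rms{\bm X}^2.
\end{equation}

\section{Digital and Analog Transmission Protocols}\label{sec:protocols}
Both protocols end iteration $t$ with a consensus update of the form
\begin{equation}\label{eq:update}
\Th^{(t+1)}=\Th^{(t+1/2)}-\zeta_t\hat\Th^{(t+1)}\bLa+\zeta_t\bm Z^{(t)}.
\end{equation}
They differ in the estimates $\hat\Th^{(t+1)}$ and in the noise $\bm Z^{(t)}$.

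\subsection{Digital Transmission}
Device $i$ encodes $\bm u_i^{(t)}$ with its own coding matrix, whose number $m_i^{(t)}\in\{1,\ldots,d\}$ of rows is set by the channel. The decoded vector is added to $\hat\bt_i^{(t)}$ by the device and by its neighbors. Reception is error-free, so $\bm Z^{(t)}=\bm0$. As in \cite{xing}, floating-point rounding is neglected. With $\omega=\min_{i,t}m_i^{(t)}/d$, applying \eqref{eq:rlc} to each column gives
\begin{equation}\label{eq:digital}
\rms{\Th^{(t+1/2)}-\hat\Th^{(t+1)}}^2\le(1-\omega)\rms{\bm U^{(t)}}^2.
\end{equation}

\subsection{Analog Transmission}
All devices use the same $\bm A^{(t)}$, with $m$ equal to the slot length, and set $\hat\Th^{(t+1)}=\hat\Th^{(t)}+\bm Q^{(t)}\bm U^{(t)}$. By channel inversion in its AirComp and broadcast slots, device $i$ obtains
\[
\sum_{j\in\mc N_i}w_{ij}\bm A^{(t)}\bm u_j^{(t)}+\tilde{\bm n}_i^{(t)}.
\]
Let $\mc F_{t+1/2}$ be $\mc F_t$ together with the mini-batches and the coding matrix of iteration $t$. Given $\mc F_{t+1/2}$, the vectors $\tilde{\bm n}_i^{(t)}$ are independent centered Gaussians with covariances $\tilde N_{0i}^{(t)}\bm I$, where
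\begin{equation}\label{eq:variance}
\tilde N_{0i}^{(t)}=\frac{N_0}{2NP^{(t)}}\sum_{\mc J}\max_{j\in\mc J}\frac{k_jw_{ij}^2\|\bm u_j^{(t)}\|^2}{|h_{ij}^{(t)}|^2}.
\end{equation}
Here $\mc J$ runs over the groups of neighbors that $i$ hears in one slot, and $k_j$ is the number of slots in which $j$ transmits. Formula \eqref{eq:variance} is needed only in Section \ref{sec:counter}. We write $\tilde N_0^{(t)}=\sum_i\tilde N_{0i}^{(t)}$.

Device $i$ multiplies the received vector by $\omega(\bm A^{(t)})^T$ and adds the result to a running sum that starts at zero. After iteration $t$, this sum equals $\sum_{j\in\mc N_i}w_{ij}\hat\bt_j^{(t+1)}+\bm z_i^{(t)}$, where
\begin{equation}\label{eq:z}
\bm z_i^{(t)}=\sum_{\tau=0}^t\omega(\bm A^{(\tau)})^T\tilde{\bm n}_i^{(\tau)}.
\end{equation}
The device uses it in place of the weighted sum of its neighbors' estimates, which gives \eqref{eq:update}.

\section{Convergence Analysis for Analog Transmission}\label{sec:analog}
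We begin with the statement of \cite{xing}. Define
\[
\zeta_0=\frac{\delta\omega}{16\delta+\delta^2+4\beta^2+2\delta\beta^2-8\delta\omega},\qquad p=\frac{\delta\zeta_0}2.
\]
For a noise parameter $\tilde N>0$, the step sizes are
\[
\eta_t=\frac{3.25}{\mu(t+a)},\qquad
\zeta_t=\frac{\zeta_0}{\tilde N^{1/4}t/a'+1}=\frac{\zeta_0b}{t+b},\qquad b\triangleq\frac{a'}{\tilde N^{1/4}}.
\]
Since $a'$ is free, we regard $a$ and $b$ as the design parameters. Let
\begin{gather*}
p_t=\min\Big\{p,\ \delta\zeta_t-\Big(\frac{\delta^2}4+\frac{2\beta^2}\omega\Big)\zeta_t^2\Big\},\qquad
S_T=\sum_{t=0}^{T-1}(t+a)^2,\\
\tilde\bt_T=\frac1{S_T}\sum_{t=0}^{T-1}(t+a)^2\bar\bt^{(t)},\qquad
v_t=\rms{\bar\bt^{(t)}-\bt^*}^2,\qquad
\Delta_t=\E[F(\bar\bt^{(t)})]-F^*.
\end{gather*}
The bound of \cite{xing} is
\begin{multline}\label{eq:B}
\mc B(\tilde N)=\underbrace{\frac\mu{3.25}\frac{a^3-3.25a^2}{S_T}v_0+\frac{1.625(2a+T)T}{\mu S_T}\frac{\bar\sigma^2}K}_{\rm centralized\ error}
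+\underbrace{\frac{158.45\times24G^2LT}{\mu^2p_T^2S_T}}_{\rm noiseless\ consensus\ error}\\
+\underbrace{\frac{158.45A\tilde N^{1/4}LT}{K\mu^2p_T^2S_T}+\frac{D\tilde N^{1/2}}{K^2}}_{\rm AWGN\ error},
\end{multline}
where $A=\delta(\zeta_0a')^3(2-\omega)\omega^2d(\mu/3.25)^2$ and $D=\omega^2d(\mu/3.25)(\zeta_0a')^2$. The claim in \cite{xing} is that $\mc B(\tilde N)$ bounds the weighted average of the $\Delta_t$, and hence $\E[F(\tilde\bt_T)]-F^*$, when
\begin{equation}\label{eq:claim}
a\ge\max\{5/p_t,\,13L/\mu\},\qquad b>a,\qquad \tilde N=\max_{t<T}\tilde N_0^{(t)}.
\end{equation}
With $\nu\triangleq\omega^2d\tilde N$, we have
\begin{equation}\label{eq:AD}
A\tilde N^{1/4}=(2-\omega)\delta\Big(\frac\mu{3.25}\Big)^2(\zeta_0b)^3\nu,\qquad
D\tilde N^{1/2}=\frac\mu{3.25}(\zeta_0b)^2\nu.
\end{equation}
Thus, for given step sizes, the AWGN error is proportional to $\tilde N$.

In place of \eqref{eq:claim}, we assume
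\begin{equation}\label{eq:hyp}
a\ge\max\{5/p,\,13L/\mu\},\qquad b\ge a,\qquad \tilde N\ge\sum_{t=0}^{T-1}\E\big[\tilde N_0^{(t)}\big].
\end{equation}
The first two conditions follow from \eqref{eq:claim}, since $p_t\le p$. The third is the correction. The noiseless case $\tilde N=0$ is included by taking $\zeta_t=\zeta_0$ and deleting all terms that contain $\nu$.

From now on, write $s=t+a$ and $q_t=\delta\zeta_t/2$. The ratio $(t+a)/(t+b)$ lies between $a/b$ and $1$, and the denominator of $\zeta_0$ is at least $8\delta+\delta^2+4\beta^2$. Therefore $\zeta_t\le1/8$ and
\begin{equation}\label{eq:facts}
sq_t\ge pa\ge5,\qquad s\zeta_t\le\zeta_0b,\qquad L\eta_t\le\tfrac14,\qquad
\zeta_t(\delta^2+2\delta\beta+4\beta^2)\le\delta\omega.
\end{equation}
The following three lemmas hold for $t<T$ under Assumptions \ref{as:f}--\ref{as:init} and \eqref{eq:hyp}. The first handles the correlation between the noise and the models, at the cost of a factor close to one.

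\begin{lemma}\label{lem:noise}
Let $\rho_0=1$, and let $\rho_t=s/(s-1)$ for $t\ge1$. For any square-integrable $\mc F_{t+1/2}$-measurable $\bm X$ and $\bm x$,
\[
\rms{\bm X+\zeta_t\bm Z^{(t)}\bPi}^2\le\rho_t\rms{\bm X}^2+s\zeta_t^2\nu,\qquad
\rms{\bm x+\zeta_t\bar{\bm z}^{(t)}}^2\le\rho_t\rms{\bm x}^2+\frac{s\zeta_t^2\nu}{K^2}.
\]
\end{lemma}
\begin{IEEEproof}
See Appendix \ref{app:noise}.
\end{IEEEproof}

The second lemma bounds the disagreement among devices. In root-mean-square norm, the consensus and compression errors are coupled by a \emph{symmetric} $2\times2$ matrix. The last inequality in \eqref{eq:facts} makes its norm at most $1-q_t$, which replaces the parameter tuning of \cite{xing,choco}.

\begin{lemma}\label{lem:consensus}
The consensus error $c_t=\frac1K\rms{\Th^{(t)}\bPi}^2$ satisfies
\[
c_t\le\frac{5G^2\eta_t^2}{q_t^2}+\frac{10\zeta_0b\nu}{\delta K}.
\]
\end{lemma}
\begin{IEEEproof}
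See Appendix \ref{app:consensus}.
\end{IEEEproof}

The third lemma shows that a gradient step contracts $v_t$ by $1-4/s\le(1-1/s)^4$. One of these four factors cancels $\rho_t$, and the other three make the weighted sum telescope.

\begin{lemma}\label{lem:descent}
The distance to the optimal model satisfies
\[
v_{t+1}\le\rho_t\Big(1-\frac4s\Big)v_t-\eta_t\Delta_t+\frac{13}{12}L\eta_tc_t+\frac{\eta_t^2\bar\sigma^2}K+\frac{s\zeta_t^2\nu}{K^2}.
\]
\end{lemma}
\begin{IEEEproof}
See Appendix \ref{app:descent}.
\end{IEEEproof}

\begin{theorem}[Corrected Optimality Gap for Analog Transmission]\label{thm:main}
Let Assumptions \ref{as:f}--\ref{as:init} and \eqref{eq:hyp} hold. For any schedule, power policy and fixed fading realization, the analog protocol satisfies
\begin{multline}\label{eq:main}
\E[F(\tilde\bt_T)]-F^*\le\frac1{S_T}\sum_{t=0}^{T-1}(t+a)^2\Delta_t
\le\underbrace{\frac\mu{3.25}\frac{a^3-4a^2}{S_T}v_0+\frac{1.625(2a+T)T}{\mu S_T}\frac{\bar\sigma^2}K}_{\rm centralized\ error}\\
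+\underbrace{\frac{58G^2LT}{\mu^2q_T^2S_T}}_{\rm noiseless\ consensus\ error}
+\underbrace{\frac{11L\zeta_0b\nu}{\delta K}+\frac{D\tilde N^{1/2}}{K^2}}_{\rm AWGN\ error}
\ \le\ \mc B(\tilde N).
\end{multline}
The last inequality holds term by term.
\end{theorem}
\begin{IEEEproof}
We insert Lemma \ref{lem:consensus} into Lemma \ref{lem:descent} and sum with weights $s^2/\eta_t$. The details are in Appendix \ref{app:main}.
\end{IEEEproof}

\begin{remark}
Suppose that $\E[\tilde N_0^{(t)}]\le\tilde N_{\max}$ for all $t<T$. Keeping $a$ and $b$ fixed, we may take $\tilde N=T\tilde N_{\max}$. By \eqref{eq:AD}, the original bound $\mc B(\tilde N_{\max})$ then becomes valid once its AWGN error is multiplied by $T$.
\end{remark}

\begin{remark}
Suppose that \eqref{eq:z} is replaced by noise whose columns are independent and centered given $\mc F_{t+1/2}$, with $\rms{\bm Z^{(t)}}^2\le(t+1)\omega^2d\tilde N_{\max}$. The cross terms in Lemma \ref{lem:noise} then vanish, and $t+1\le s$. The lemma, and with it \eqref{eq:main}, thus holds with $\tilde N=\tilde N_{\max}$. The noise is treated as centered in this way in both lemmas of \cite[Appendix G]{xing}, and in the split into ``part I'' and ``part II'' in \cite[Appendix H]{xing}. In the actual protocol, however, $\E[\bm Z^{(t)}\mid\mc F_{t+1/2}]=\bm Z^{(t-1)}$.
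\end{remark}

\section{Convergence Analysis for Digital Transmission}\label{sec:digital}
The same argument gives the bound of \cite[Section IV]{xing}, with $58$ in place of $158.45\times24$.

\begin{corollary}[Optimality Gap for Digital Transmission]\label{cor:digital}
Let Assumptions \ref{as:f} and \ref{as:g} hold, with $\Th^{(0)}=\bm0$, $\zeta_t=\zeta_0$ and $a\ge\max\{5/p,13L/\mu\}$. Then the digital protocol satisfies \eqref{eq:main} with $q_T=p$ and no AWGN error.
\end{corollary}
\begin{IEEEproof}
See Appendix \ref{app:digital}.
\end{IEEEproof}

\begin{remark}\label{rem:init}
For arbitrary initial models, Theorem \ref{thm:main} and Corollary \ref{cor:digital} hold after adding $6La^2e_0/(pKS_T)$ to the bounds, as shown in Appendix \ref{app:digital}. Here $e_0=2\|\Th^{(0)}\bPi\|_F^2$ in the analog case, and $e_0=\|\Th^{(0)}\bPi\|_F^2+\|\Th^{(0)}\|_F^2$ in the digital case.
\end{remark}

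\section{Counterexamples}\label{sec:counter}
Both examples use $K=2$, $\bm W=\frac12\bm1\bm1^T$ and $d=m=1$. Hence $\delta=\beta=\omega=1$, $\zeta_0=1/15$ and $p=1/30$.

In the first example, each device holds the two samples $\xi=\pm1$, uses the loss $\frac12(\theta-\xi)^2$, and draws one sample uniformly in each iteration. Both devices start at $\theta^*=0$. Thus $\mu=L=\sigma_i=1$ and $F(\theta)-F^*=\theta^2/2$. There is one AirComp slot and one broadcast slot, so $N=2$, and we take $|h_{12}^{(t)}|=1$. By \eqref{eq:variance},
\[
\tilde N_0^{(t)}=\frac{N_0\|\bm U^{(t)}\|^2}{16P^{(t)}}.
\]
The maximum in \eqref{eq:claim} is treated as a number in \cite{xing}, although it is random in general. We therefore consider two power policies:
\[
\text{(a)}\quad P^{(t)}=N_0T/4;\qquad\qquad
\text{(b)}\quad P^{(t)}=10^{-4}N_0T^3\|\bm U^{(t)}\|^2.
\]
Under (a) the power is constant over the iterations. Under (b) we have $\tilde N_0^{(t)}=625/T^3$, so the maximum is deterministic.

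\begin{proposition}[Failure of the Original Bound]\label{prop:max}
Let $T\ge152$ be a multiple of $4$, and let $a=T$ and $b=2T$. Under either policy, Assumptions \ref{as:f}--\ref{as:init} hold with $G=6$, the step-size conditions in \eqref{eq:claim} hold for every $t\le T$, and
\[
\E\Big[\max_{t<T}\tilde N_0^{(t)}\Big]\le\frac{625}{T^3},\qquad
\E[F(\tilde\theta_T)]-F^*\ge10^{-9},\qquad
\mc B(\tilde N)\le C\Big(\frac1T+T^2\tilde N\Big)
\]
for every $\tilde N>0$, where $C$ is an absolute constant.
\end{proposition}
\begin{IEEEproof}
See Appendix \ref{app:max}.
\end{IEEEproof}

\begin{remark}
With $\tilde N\le625/T^3$, the bound claimed in \cite{xing} is $\mc O(1/T)$, while the gap stays above a positive constant. The claim thus fails for all large $T$ in this family, and it still fails if $\tilde N$ is multiplied by $o(T)$. With $\tilde N=625/T^2$, Theorem \ref{thm:main} gives $\mc O(1)$, which is the true order of the gap.
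\end{remark}

The second example concerns the initial models.

\begin{proposition}\label{prop:init}
Without Assumption \ref{as:init}, the inequality $F(\tilde\theta_T)-F^*\le\mc B(0)$ can fail for noiseless links and exact gradients, even though all the other hypotheses hold.
\end{proposition}
\begin{IEEEproof}
See Appendix \ref{app:init}.
\end{IEEEproof}

\section{Conclusions}\label{sec:conclusions}
We have given a short proof of convergence bounds for the analog and digital protocols of \cite{xing}. For analog transmission from a common initial model, the published inequality holds with the total noise power over the iterations, and it fails with the largest single-iteration power. The counterexample concerns this worst-case guarantee and does not bear on the experiments in \cite{xing}. We have not determined whether the AWGN error in \eqref{eq:main} has the best dependence on $\delta$ and $L/\mu$.

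\appendices
\section{Proof of Lemma \ref{lem:noise}}\label{app:noise}
The vectors $\omega(\bm A^{(\tau)})^T\tilde{\bm n}_i^{(\tau)}$ are pairwise orthogonal in mean square, and their second moments are $\omega^2d\,\E[\tilde N_{0i}^{(\tau)}]$. By \eqref{eq:hyp}, it follows that $\rms{\bm Z^{(t)}\bPi}^2\le\rms{\bm Z^{(t)}}^2\le\nu$ and $\rms{\bar{\bm z}^{(t)}}^2\le\nu/K^2$. For $t\ge1$, apply the triangle inequality and \eqref{eq:young} with $\lambda=1/s$. For $t=0$, the cross terms vanish because $\bm Z^{(0)}$ is centered given $\mc F_{1/2}$.

\section{Proof of Lemma \ref{lem:consensus}}\label{app:consensus}
Let $e_t=\rms{\Th^{(t)}\bPi}^2+\rms{(\Th^{(t)}-\hat\Th^{(t)})\bPi}^2$, so that $e_0=0$ and $c_t\le e_t/K$. Fix $t$, drop the index from $\zeta_t$ and $q_t$, and put
\[
\bm Y=\Th^{(t+1/2)}\bPi,\quad \bm C=(\Th^{(t+1/2)}-\hat\Th^{(t+1)})\bPi,\quad
y=\rms{\bm Y},\quad u=\rms{\bm U^{(t)}\bPi}.
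\]
Minkowski's inequality applied to \eqref{eq:local}, and \eqref{eq:rlc} applied to $\bm C=(\bm I-\bm Q^{(t)})\bm U^{(t)}\bPi$, give
\begin{equation}\label{eq:yu}
\sqrt{y^2+u^2}\le\sqrt{e_t}+\sqrt{2K}G\eta_t,\qquad \rms{\bm C}\le(1-\omega/2)u.
\end{equation}
By \eqref{eq:update}, the two matrices in $e_{t+1}$ are $\bm X_1+\zeta\bm Z^{(t)}\bPi$ and $\bm X_2+\zeta\bm Z^{(t)}\bPi$, where
\[
\bm X_1=(1-\zeta)\bm Y+\zeta\bm Y\bm W+\zeta\bm C\bLa,\qquad
\bm X_2=-\zeta\bm Y\bLa+\bm C+\zeta\bm C\bLa.
\]
Since $\bm Y\bm1=\bm0$, we have $\rms{\bm Y\bm W}\le(1-\delta)y$. Hence, entry by entry,
\[
\begin{bmatrix}\rms{\bm X_1}\\ \rms{\bm X_2}\end{bmatrix}\le\bm M\begin{bmatrix}y\\u\end{bmatrix},\qquad
\bm M=\begin{bmatrix}1-\zeta\delta&\zeta\beta\\ \zeta\beta&1-\frac\omega2+\zeta\beta\end{bmatrix}.
\]
The last inequality in \eqref{eq:facts} reads $\frac\omega2-\zeta\beta-q\ge2\zeta\beta^2/\delta$. In the semidefinite order, this gives
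\[
(1-q)\bm I-\bm M\succeq\frac\zeta{2\delta}\begin{bmatrix}\delta^2&-2\delta\beta\\-2\delta\beta&4\beta^2\end{bmatrix}\succeq\bm0.
\]
As $\bm M$ is symmetric with positive trace, its norm is its largest eigenvalue, so $\|\bm M\|\le1-q$. Lemma \ref{lem:noise}, \eqref{eq:yu}, and \eqref{eq:young} with $\lambda=q$ now yield
\[
e_{t+1}\le\rho_t(1-q)\Big(e_t+\frac{2KG^2\eta_t^2}q\Big)+2s\zeta^2\nu.
\]
By \eqref{eq:facts}, we have $\rho_t(1-q)\le(1-q)/(1-q/5)\le1-\frac45q$ and $s\zeta\le\zeta_0b$. Therefore
\begin{equation}\label{eq:rec}
e_{t+1}\le\Big(1-\frac45q_t\Big)e_t+q_tr_t,\qquad
r_t\triangleq\frac{2KG^2\eta_t^2}{q_t^2}+\frac{4\zeta_0b\nu}\delta.
\end{equation}
Since $q_t$ is nonincreasing, $r_{t+1}\ge(\frac s{s+1})^2r_t\ge(1-\frac2s)r_t\ge(1-\frac25q_t)r_t$. Thus $e_t\le\frac52r_t$ implies $e_{t+1}\le\frac52(1-\frac25q_t)r_t\le\frac52r_{t+1}$, and the lemma follows by induction.

\section{Proof of Lemma \ref{lem:descent}}\label{app:descent}
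Fix the models at iteration $t$ and omit the index $t$. Let $c=\frac1K\sum_i\|\bt_i-\bar\bt\|^2$, and define
\[
\ell(\bm x)=\frac1K\sum_i\big[f_i(\bt_i)+\nabla f_i(\bt_i)^T(\bm x-\bt_i)\big].
\]
This function is affine, with gradient $\bm g=\frac1K\sum_i\nabla f_i(\bt_i)$. Averaging Assumption \ref{as:f} over $i$, and using $\frac1K\sum_i\|\bm x-\bt_i\|^2=\|\bm x-\bar\bt\|^2+c$, we obtain
\[
\ell(\bm x)+\tfrac\mu2\|\bm x-\bar\bt\|^2\le F(\bm x)\le\ell(\bm x)+\tfrac L2\|\bm x-\bar\bt\|^2+\tfrac L2c.
\]
Put $\phi=\ell(\bar\bt)+\frac L2c-F^*$ and $v=\|\bar\bt-\bt^*\|^2$. The upper estimate at $\bar\bt$, the upper estimate at $\bar\bt-\bm g/L$, and the lower estimate at $\bt^*$ give, respectively,
\[
F(\bar\bt)-F^*\le\phi,\qquad \|\bm g\|^2\le2L\phi,\qquad
\bm g^T(\bar\bt-\bt^*)\ge\phi+\tfrac\mu2v-\tfrac L2c.
\]
Consequently,
\begin{align}
\|\bar\bt-\eta\bm g-\bt^*\|^2
&\le(1-\mu\eta)v-2\eta(1-L\eta)\phi+L\eta c\notag\\
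&\le(1-4/s)v-\eta\big(F(\bar\bt)-F^*\big)+L\eta c.\label{eq:step}
\end{align}
The second line uses $2(1-L\eta)\ge\frac32$, then $\phi\ge F(\bar\bt)-F^*\ge\frac\mu2v$, and then $\frac54\mu\eta\ge4/s$.

Since $\bLa\bm1=\bm0$, averaging \eqref{eq:update} over the devices gives
\[
\bar\bt^{(t+1)}-\bt^*=\big(\bar\bt-\eta\bm g-\bt^*+\zeta\bar{\bm z}^{(t)}\big)-\eta\bm\epsilon,
\]
where $\bm\epsilon$ is the average mini-batch error and $\rms{\bm\epsilon}^2\le\bar\sigma^2/K$. The vector $\bm\epsilon$ is $\mc F_{t+1/2}$-measurable and centered given $\mc F_t$. The conditional mean of the bracket given $\mc F_{t+1/2}$ is $\mc F_t$-measurable, so the bracket is orthogonal to $\bm\epsilon$ in mean square. Apply Lemma \ref{lem:noise} and \eqref{eq:step} to the bracket. The claim follows because $s\ge13$ implies $1\le\rho_t\le13/12$.

\section{Proof of Theorem \ref{thm:main}}\label{app:main}
The first inequality in \eqref{eq:main} is Jensen's. For the second, multiply Lemma \ref{lem:descent} by $s^2/\eta_t=\mu s^3/3.25$ and insert Lemma \ref{lem:consensus}. Using $q_t\ge q_T$, $s\zeta_t\le\zeta_0b$, \eqref{eq:AD} and $\frac{13}{12}\cdot5\cdot3.25^2<58$, we get
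\begin{multline*}
s^2\Delta_t\le\frac\mu{3.25}\big[\rho_ts^2(s-4)v_t-s^3v_{t+1}\big]+\frac{3.25s\bar\sigma^2}{\mu K}+\frac{58G^2L}{\mu^2q_T^2}\\
+s^2\Big(\frac{11L\zeta_0b\nu}{\delta K}+\frac{D\tilde N^{1/2}}{K^2}\Big).
\end{multline*}
For $t\ge1$ we have $\rho_ts^2(s-4)=(s^4-4s^3)/(s-1)\le(s-1)^3$. The square brackets therefore sum over $t<T$ to at most $(a^3-4a^2)v_0$. Since $\sum_{t<T}s\le(2a+T)T/2$, dividing by $S_T$ proves the second inequality.

It remains to compare with \eqref{eq:B}. By \eqref{eq:facts}, $(\delta^2/4+2\beta^2/\omega)\zeta_T\le\delta/2$, so $0<p_T\le\delta\zeta_T=2q_T$. Hence $58/q_T^2\le232/p_T^2$, which settles the third term. Also,
\[
p_T^2S_T\le\delta^2\zeta_T^2(T+a)^2T\le(\delta\zeta_0b)^2T.
\]
By \eqref{eq:AD} and $158.45>15\cdot3.25^2$, the fourth term of $\mc B(\tilde N)$ is thus at least $15L\zeta_0b\nu/(\delta K)$. The other three terms compare directly.

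\section{Proof of Corollary \ref{cor:digital} and Remark \ref{rem:init}}\label{app:digital}
For the corollary, set $\bm Z^{(t)}=\bm0$ and $q_t=p$. In Appendix \ref{app:consensus}, omit the factor $\bPi$ from $\bm C$, from $u$, and from the second term of $e_t$. Then $e_0=0$ still holds, \eqref{eq:digital} supplies the second inequality in \eqref{eq:yu}, and the formulas for $\bm X_1$ and $\bm X_2$ are unchanged because $\bPi\bLa=\bLa\bPi=\bLa$. The rest of the proof is the same.

For the remark, \eqref{eq:rec} gives $e_t\le\frac52r_t+\pi_te_0$, where $\pi_t=\prod_{\tau<t}(1-\frac45q_\tau)$. By \eqref{eq:facts}, $\frac45sq_t\ge3+pa/5$, so
\[
s^3\pi_{t+1}\le(s-1)^3\pi_t-\frac{pa}5s^2\pi_t.
\]
Summing gives $\sum_{t<T}s^2\pi_t\le5a^2/p$. The extra term in Appendix \ref{app:main} is $\frac{13Le_0}{12KS_T}\sum_{t<T}s^2\pi_t$, which is at most $6La^2e_0/(pKS_T)$.

\section{Proof of Proposition \ref{prop:max}}\label{app:max}
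For $t\le T$, we have $2/45\le\zeta_t\le1/15$ and $1.625/T\le\eta_t\le\eta_0=3.25/T$. Then $\zeta_t-\frac94\zeta_t^2\ge0.85\cdot\frac2{45}>\frac1{30}$. Hence $p_t=1/30$, and the step-size conditions hold.

Let $\bm\xi^{(t)}\in\{\pm1\}^{1\times2}$ contain the samples drawn in iteration $t$. Since $\omega=1$, we have $\hat\Th^{(t+1)}=\Th^{(t+1/2)}$, and the protocol reads
\begin{equation}\label{eq:example}
\Th^{(t+1/2)}=(1-\eta_t)\Th^{(t)}+\eta_t\bm\xi^{(t)},\qquad
\Th^{(t+1)}=\Th^{(t+1/2)}(\bm I-\zeta_t\bPi)+\zeta_t\bm Z^{(t)}.
\end{equation}
Under (a), $\tilde N_0^{(t)}=\|\bm U^{(t)}\|^2/(4T)$. Under (b), the power is almost surely positive, because $\bm U^{(0)}\ne\bm0$ and each later $\bm U^{(t)}$ contains the Gaussian noise of the preceding iteration with a nonzero coefficient. In both cases all second moments are finite, by induction on $t$.

\emph{Gradients and noise powers.} Let $z=\max_{t<T}\|\bm Z^{(t)}\|$. Since $\zeta_t\le\eta_tT/24$, \eqref{eq:example} gives
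\[
\|\Th^{(t+1)}\|\le(1-\eta_t)\|\Th^{(t)}\|+\eta_t(\sqrt2+Tz/24).
\]
Thus $\|\Th^{(t)}\|\le\sqrt2+Tz/24$, and the row $\Th^{(t)}-\bm\xi^{(t)}$ of stochastic gradients has norm at most $g\triangleq3+Tz/24$. Next, $y_t=\|\Th^{(t+1/2)}\bPi\|$ satisfies $y_0\le\eta_0g$ and $y_{t+1}\le(1-\zeta_t)y_t+\zeta_tz+\eta_0g$. By induction, $y_t\le z+22.5\eta_0g$. As $\bm U^{(t+1)}=\Th^{(t+3/2)}-\Th^{(t+1/2)}$, it follows that
\begin{equation}\label{eq:U}
\|\bm U^{(t+1)}\|\le\frac{y_t+z}{15}+\eta_0g\le\frac{2z}{15}+2.5\eta_0g\le\frac{25}T+\frac z2.
\end{equation}
The last bound also holds for $\|\bm U^{(0)}\|\le\eta_0g$.

Doob's inequality states that a square-integrable martingale $(\bm x_t)$ satisfies $\E\max_{t\le n}\|\bm x_t\|^2\le4\E\|\bm x_n\|^2$. Applied to $\bm Z^{(t)}$, it gives $\rms z^2\le4\sum_{t<T}\E[\tilde N_0^{(t)}]$. Under (b), this says that $\rms z\le50/T$. Under (a), together with \eqref{eq:U}, it gives $\rms z\le25/T+\rms z/2$, so again $\rms z\le50/T$. In both cases $\rms g\le6$, and we may take $G=6$. Under (a), \eqref{eq:U} also gives
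\[
\E\Big[\max_{t<T}\tilde N_0^{(t)}\Big]\le\frac{(50/T)^2}{4T}=\frac{625}{T^3}.
\]

\emph{The optimality gap.} Under (a), $\bm U^{(t)}-\eta_t\bm\xi^{(t)}$ is $\mc F_t$-measurable, so $\E[\tilde N_0^{(t)}]\ge2\eta_t^2/(4T)\ge T^{-3}$. The lower bound $T^{-3}$ clearly holds under (b) as well. Averaging \eqref{eq:example} over the two devices gives
\[
\bar\theta^{(t+1)}=(1-\eta_t)\bar\theta^{(t)}+\eta_t\bar\xi^{(t)}+\zeta_t\sum_{\tau\le t}\varepsilon_\tau,
\]
where $\varepsilon_\tau$ is the increment of $\bar z^{(\tau)}$ and $\E[\varepsilon_\tau^2]=\E[\tilde N_0^{(\tau)}]/4\ge1/(4T^3)$. Thus $\tilde\theta_T$ is a linear combination, with deterministic nonnegative coefficients, of $\bar\xi^{(0)},\varepsilon_0,\bar\xi^{(1)},\varepsilon_1,\ldots$. These variables are martingale differences, and hence orthogonal.

For $s\ge18$ we have $1-\frac{3.25}s\ge\frac s{s+4}\ge(\frac s{s+1})^4$, so $\prod_{t<T}(1-\eta_t)\ge1/16$. For $\tau<t$, the coefficient of $\varepsilon_\tau$ in $\bar\theta^{(t)}$ is therefore
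\[
\sum_{j=\tau}^{t-1}\zeta_j\prod_{k=j+1}^{t-1}(1-\eta_k)\ge\frac{t-\tau}{360}.
\]
The indices $t\ge T/2$ carry at least half of the weight in $\tilde\theta_T$. Hence each $\varepsilon_\tau$ with $\tau<T/4$ has coefficient at least $T/2880$ in $\tilde\theta_T$, and
\[
\E[F(\tilde\theta_T)]-F^*=\frac12\E[\tilde\theta_T^2]\ge\frac12\cdot\frac T4\cdot\frac{T^2}{2880^2}\cdot\frac1{4T^3}>10^{-9}.
\]

\emph{The claimed bound.} We have $v_0=0$, $S_T\ge T^3$, $p_T=1/30$ and $b=2T$. By \eqref{eq:AD}, the five terms of \eqref{eq:B} are $0$, $\mc O(1/T)$, $\mc O(1/T^2)$, $\mc O(T\tilde N)$ and $\mc O(T^2\tilde N)$, with absolute constants.

\section{Proof of Proposition \ref{prop:init}}\label{app:init}
Take $\zeta_t=1/15$, $\theta_1^{(0)}=1$, $\theta_2^{(0)}=-1$, $\mu=1$ and $L=1+2(15/14)^T$. Define the losses by
\[
f_1'(\theta)=\theta+\max\{-1,\min\{1,(L-1)\theta\}\},\qquad f_2'(\theta)=\theta.
\]
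Then $\theta^*=0$, $v_0=\bar\sigma=0$, and $F(\theta)-F^*=(L+1)\theta^2/4$ near zero.

Fix $T$ and let $a\to\infty$. The two models at iteration $t<T$ tend to $\pm(14/15)^t$, where the clipped term in $f_1'$ equals $1$. Thus $G=3$ is valid for large $a$, and the average gradient tends to $1/2$. It follows that $\bar\theta^{(t)}/\eta_0\to-t/2$ and $\tilde\theta_T/\eta_0\to-(T-1)/4$. Consequently,
\[
\lim_{a\to\infty}\frac{F(\tilde\theta_T)-F^*}{L\eta_0^2}\ge\frac{(T-1)^2}{64},\qquad
\lim_{a\to\infty}\frac{\mc B(0)}{L\eta_0^2}=\frac{158.45\cdot24\cdot9\cdot900}{3.25^2}.
\]
The second limit does not depend on $T$. Choosing first $T$ and then $a$ large enough proves the claim.

\end{document}
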